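# Testing the non-abelian open superstring effective action to all orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** The masses of off-diagonal fluctuations in constant magnetic backgrounds are a standard test of the non-abelian open superstring effective action. The test has been carried out one order at a time, most recently at order $\alpha'^5$. We prove that it is passed at every order. The result covers both gauge fields and gauginos, and it allows oblique magnetic fields on the two branes. The proof uses the monodromy relations of the disk amplitudes and needs no explicit form of the action.

## 1. Introduction

Slowly varying fields on one D-brane are governed, at tree level, by the Born-Infeld action [1, 2]. For several coinciding branes the expansion starts with super Yang-Mills theory, but its corrections are harder to organize. A commutator of covariant derivatives is a field strength, so the ordering of field strengths cannot be separated from the derivative terms. The symmetrized trace of [3] accounts for only part of the action.

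Hashimoto and Taylor proposed a test of any candidate action [4], which was developed in [5]. One places different constant magnetic fields on two branes and computes the masses of the off-diagonal fluctuations. These should equal the known masses of the light strings joining the branes [2]. The symmetrized trace alone fails at order $\alpha'^4$.

Koerber and Sevrin showed in [6] that their $\alpha'^3$ action [7] passes the test. The gaugino terms at that order were checked in [8], and the bosonic $\alpha'^4$ terms of [9] in [10]. Recently Jejjala constructed a bosonic action that matches the gluon disk amplitudes to all orders, and verified that it gives no mass shift at order $\alpha'^5$ [11]. Each of these checks expands an explicit lagrangian to a fixed order, with the magnetic fields in common planes.

Agreement at all orders is expected, but the construction of the action does not impose it. The action is fitted to scattering in the trivial vacuum, while the masses are computed in a different worldsheet theory. In this paper we derive the masses from the action, to all orders. We include the gauginos and the oblique fields studied on the worldsheet in [12].

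We first turn the monodromy relations [13, 14] into a local identity, valid on any solution of the field equations. In a constant background this identity gives ladder operators that shift the squared mass by exactly the string theoretic amounts. Acting on a chiral zero mode, they generate the whole spectrum.

These operators are spacetime counterparts of the worldsheet DDF operators, which are also known for charged strings [15]. In the field theory limit, the related BCJ relations have been traced to a symmetry of the amplitudes and of the field equations [16].

## 2. The Yang-Mills spectrum

We work in ten dimensions, with a mostly plus metric, $D=\partial-i[A,\cdot\,]$ and $\ell=2\pi\alpha'$. All equations hold order by order in $\ell$. We call $F$, the gaugino $\lambda$ and their covariant derivatives the *covariant fields*. The number of them in a monomial is its *degree*. We consider actions

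$$
\mathcal L=\mathcal L_{\rm SYM}+\sum_{r\ge2}\ell^r\mathcal L_r. \tag{2.1}
$$

Here $\mathcal L_r$ is a Lorentz invariant single trace of dimension $4+2r$. It is polynomial in the covariant fields, and its terms have degree at least three. As usual, we omit corrections of order $\ell$ or of degree two, which a field redefinition removes.

Our only dynamical input is that the color-ordered tree amplitudes obey

$$
\sum_{j=0}^{d}e^{\pm i\ell\,k\cdot(p_1+\dots+p_j)}\,\mathsf A(p_1,\dots,p_j,k,p_{j+1},\dots,p_d,-q)=0,
\qquad q=k+\sum_{j=1}^d p_j, \tag{2.2}
$$

for both signs and all $d\ge1$. The disk amplitudes satisfy these monodromy relations for any choice of gluons and gauginos, with anticommuting gaugino polarizations [13, 14].

It suffices to consider two branes, with potentials $\mathcal A_{a\mu}=-\frac12F_{a\mu\nu}x^\nu$, $a=1,2$. The constant real matrices $F_a$ are supported on $2m$ spatial directions, $1\le m\le4$. They need not commute. We assume that $\Delta=F_1-F_2$ is invertible in these directions, with eigenvalues $\pm ib_\beta$, $b_\beta>0$. We set $b_\beta=0$ for $m<\beta\le4$.

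This background solves the field equations, because no vector can be built from a constant field strength. On the upper off-diagonal fluctuation $\psi$ one has $[D_i,D_j]=-i\Delta_{ij}$.

Fix null vectors $v$ and $\bar p$ in the other $10-2m$ directions, with $v\cdot\bar p\ne0$. We consider modes with momentum

$$
p=\bar p-\frac{M^2}{2v\cdot\bar p}\,v,\qquad p^2=-M^2 .
$$

For $m\le3$, any nonzero momentum can be written in this way. For $m=4$ we take $\bar p$ along the direction in which the massless Yang-Mills gaugino moves. "Transverse" will mean orthogonal to $v$ and $\bar p$.

Since $v\cdot D=iv\cdot p$ is a nonzero number, the gauge $v\cdot\psi=0$ can be reached uniquely. The independent data $\phi$ are the eight transverse components of a boson, or $\not\!v\psi$ for a fermion. Indeed, contracting the linearized equation with $v$ or $\not\!v$ determines the other components algebraically at $\ell=0$, and hence order by order. For bosons, the component of the equation along $\bar p$ follows from the Noether identity. What remains is

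$$
\big(M^2-H_0+O(\ell)\big)\phi=0,\qquad H_0=\sum_\beta 2b_\beta\big(n_\beta+\tfrac12+s_\beta\big). \tag{2.3}
$$

The $n_\beta\ge0$, $\beta\le m$, label Landau levels. The label $s$ is an $SO(8)$ weight, normalized so that $\Delta$ acts as $-ib\cdot s$. For bosons $s=\pm e_\alpha$, $\alpha=1,\dots,4$. For fermions $s$ runs over the eight spinor weights that include $s_0=(-\frac12,-\frac12,-\frac12,-\frac12)$.

Let $\mathcal H$ be the space of finite combinations of the states $|n,s\rangle$. All our operators are polynomial in the $D_i$. The Landau degeneracy is therefore a spectator, on a torus as well as in flat space.

The corrections in (2.3) are polynomial in $M^2$ at each order. Dividing by $M^2-H_0$ with remainder, order by order, we write the operator as $(1+O(\ell))(M^2-H)$, with $H$ independent of $M^2$. This defines the mass operator $H=H_0+O(\ell)$ on $\mathcal H[[\ell]]$.

The string prediction involves the rotations

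$$
R(F)=(1-\ell F)^{-1}(1+\ell F),\qquad R_a=R(F_a),\qquad \Omega=R_2^{-1}R_1 .
$$

The matrix $\ell^{-1}\log\Omega$ is antisymmetric and analytic in $\ell$, and equals $2\Delta$ at $\ell=0$. By Rellich's theorem [17], it is block diagonal in an orthonormal frame analytic in $\ell$. We use this frame at $\ell=0$ to define $|n,s\rangle$. Write the eigenvalues of $\Omega$ as $e^{\pm2i\ell\omega_\beta}$, with $\omega_\beta=b_\beta+O(\ell)$, and $\omega_\beta=0$ for $\beta>m$. String theory gives [2, 12]

$$
M^2=\sum_\beta2\omega_\beta\big(n_\beta+\tfrac12+s_\beta\big). \tag{2.4}
$$

We will prove the following statement.

**Theorem.** *If an action of the form (2.1) satisfies (2.2), then $H$ is diagonalizable to all orders in $\ell$. It has one eigenvector for each $(n,s)$, with eigenvalue (2.4).*

## 3. The monodromy relations as a local identity

Write $\Psi=(A,\lambda)$ and let $E(\Psi)=0$ be the field equations. They make sense for arbitrary complex matrices. We define their linearization between two backgrounds by

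$$
E\begin{pmatrix}\Psi_L&W\\0&\Psi_R\end{pmatrix}
=\begin{pmatrix}E(\Psi_L)&E'(\Psi_L,\Psi_R)W\\0&E(\Psi_R)\end{pmatrix}.
$$

Up to normalization, the free operator is $K(q)=q^2-qq^T$ for gluons and $K(q)=\not\!q$ for gauginos.

Take a null vector $k$ and a polarization $\xi$. The latter is either a vector $\varepsilon$ with $k\cdot\varepsilon=0$ or a spinor $u$ with $\not\!k u=0$. Put $a=\pm\ell k$ and $\tau\Psi(x)=\Psi(x+a)$, and let $U$ be the straight Wilson line from $x$ to $x+a$. We will construct

$$
W_\pm(\Psi)=U\hat W,\qquad \hat W=e^{ik\cdot x}\big(\xi\,\mathbb 1+\text{terms of degree}\ge1\big), \tag{3.1}
$$

such that

$$
E'(\tau\Psi,\Psi)\,W_\pm(\Psi)=0\quad\text{whenever}\quad E(\Psi)=0. \tag{3.2}
$$

The bracket in (3.1) will be Lorentz covariant, dimensionally homogeneous and linear in $\xi$. At each order in $\ell$ it will be polynomial in $k$ and the covariant fields.

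The gauge transformation $U^{-1}$ turns $\tau\Psi$ into

$$
\sigma A_\mu=A_\mu+\int_0^1dt\;e^{t\,a\cdot D}a^\nu F_{\nu\mu},\qquad \sigma\lambda=e^{a\cdot D}\lambda. \tag{3.3}
$$

So (3.2) says that the covariant local expression $\mathcal J=E'(\sigma\Psi,\Psi)\hat W$ vanishes on solutions.

**A division property.** We first need an algebraic fact. We use standard results on depth [18]. In particular, if a module has depth at least three at $p=0$, then $p\wedge$ is exact on its forms of rank $0$, $1$ and $2$.

Put $p_0=k$ and $\mathcal C_j=\mathbb C[p_j]/(p_j^2)$. This ring has depth nine. Let $M_j$ be the module of local expressions linear in leg $j$, modulo the free field equations. Its elements are given by polynomials $y(p)$, as follows.

| leg | elements of $M_j$ | $Y$ | equations for $Y$ |
|---|---|---|---|
| gaugino | $y\cdot u$, modulo $y=\not\!p\,y'$ | $\not\!p\,y$ | $\not\!p\,Y=0$ |
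| gluon, $j=0$ | $y\cdot\varepsilon$, modulo $p^2$ and $p\cdot\varepsilon$ | $p\wedge y$ | $p\wedge Y=0$ |
| gluon, $j\ge1$ | $y\cdot\varepsilon$ with $p\cdot y=0$, modulo $y=K(p)y'$ | $p\wedge y$ | $p\wedge Y=0,\ p\cdot Y=0$ |

In the last row, $p\cdot y=0$ says precisely that $y\cdot\varepsilon$ is built from the linearized field strength. Passing to $Y$ amounts to substituting $u=\not\!p\,\vartheta$ or $\varepsilon_\mu=B_{\mu\nu}p^\nu$, with $\vartheta$ an arbitrary spinor and $B$ an arbitrary two-form.

In each row, $y\mapsto Y$ is a bijection onto the solutions of the last column over $\mathcal C_j$. The first row follows from $\not\!p^{\,2}=p^2$, and the second from exactness of $p\wedge$. In the third, $Y=0$ means $y=p^2y'+cp$, and $p\cdot y=0$ gives $c=-p\cdot y'$. Conversely, if $Y=p\wedge y$ and $p\cdot Y=0$, then $p\cdot y=cp^2$, and we replace $y$ by $y-cp$.

Thus $\mathcal M=M_0\otimes\dots\otimes M_d$ is cut out by linear equations in a free module over the domain $\mathcal C=\bigotimes_j\mathcal C_j$.

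The hypersurface $X$ defined by $q^2=0$ consists of $d+2$ null momenta with zero sum. It is a complete intersection of dimension $9d+8$. It is singular only where one momentum vanishes or all are parallel, and these loci have codimension at least two. By Serre's criterion $X$ is normal. Being a cone, it is also irreducible.

An element of $\mathcal M$ that vanishes at generic points of $X$ is therefore divisible by $q^2$ in the free module. The quotient obeys the same linear equations, so it lies in $\mathcal M$.

Now let $J$ be a spinor or a vector with entries in $\mathcal M$, with $q\cdot J=0$ in the vector case. Suppose that, at generic points of $X$, its contraction with every on-shell polarization of momentum $q$ vanishes. We claim that

$$
J=K(q)\,w,\qquad\text{with the entries of $w$ in }\mathcal M. \tag{3.4}
$$

For a spinor, $\not\!qJ$ vanishes on $X$. Hence $\not\!qJ=q^2w$, and $J=\not\!q\,w$.

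For a vector, we get $q\wedge J=q^2G$, with $q\wedge G=0$. The module $M_0$ has depth at least eight, since it is the cokernel of an injection $\mathcal C_0\to\mathcal C_0^{10}$ or $\mathbb C[k]^{16}\to\mathbb C[k]^{16}$. So $k\wedge$ is exact on $\mathcal M$ in rank at most two. The same holds for $q\wedge$, by repeatedly removing the term of highest order in $k$. It follows that $G=q\wedge w$ and $J=q^2w+cq$. Finally, $q\cdot J=0$ gives $c=-q\cdot w$, which proves (3.4).

**The construction.** We proceed by induction on the degree. In degree zero, $\mathcal J$ vanishes because $K(k)\xi=0$. Suppose $\hat W$ has been chosen through degree $d-1$ so that, on solutions, $\mathcal J$ equals an expression with terms of degree at least $d$. For each ordered choice of gluon and gaugino legs, its part of degree $d$ defines a $J$ with entries in $\mathcal M$.

Evaluate $\mathcal J$ on a strictly upper triangular solution $\Psi$ of size $d+1$. Its entries just above the diagonal are free plane waves with generic momenta $p_1,\dots,p_d$. Its other entries are the Berends-Giele currents of (2.1) [19]. Only the upper right corner of $\mathcal J$ is then nonzero, and it equals $e^{iq\cdot x}J$. In the vector case the Noether identity gives $q\cdot J=0$.

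Next consider

$$
\begin{pmatrix}\tau\Psi&U\hat W\\0&\Psi\end{pmatrix}.
$$

This matrix solves every field equation except the one in its upper right corner. Its elementary plane waves are wave $j$ times $e^{ia\cdot p_j}$ in the first block, $\xi e^{ik\cdot x}$ on the diagonal of $U\hat W$, and wave $j$ in the last block. It is therefore again a Berends-Giele solution, in some gauge. At generic points of $X$, all its intermediate momenta are off shell.

Contract the corner equation with an on-shell polarization of momentum $q$. The term containing $K(q)$ drops out. The remainder is a sum of tree amplitudes, independent of the gauge, with one term for each position of $k$. If $k$ follows leg $j$, the first $j$ waves come from the first block and supply the phase $e^{ia\cdot(p_1+\dots+p_j)}$. The sum is the left side of (2.2), so it vanishes.

Hence (3.4) applies. By complete reducibility we may choose $w$ Lorentz covariant and homogeneous. Replace its linearized fields by covariant ones and subtract the result from $\hat W$.

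The degree $d$ part of $\mathcal J$ is now zero in $\mathcal M$. It is thus a combination of free field equations, Bianchi identities and commutators of derivatives. On solutions, each of these vanishes or equals terms of higher degree. This completes the induction. Dimensional analysis allows only finitely many degrees at each order in $\ell$, so (3.2) is proved.

**The first order.** By dimensional analysis, the order $\ell$ term of $\hat W$ has degree one. It is therefore fixed by the step $d=1$, which involves only the cubic Yang-Mills vertex. For a gaugino wave $\lambda$ or a gluon wave $A$ of momentum $p$, the Dirac equation gives

$$
\not\!q\,W_\lambda=(1-e^{ia\cdot p})\not\!\varepsilon\,\lambda,\qquad
\not\!q\,W_\lambda=(e^{ia\cdot p}-1)\not\!\!A\,u,
$$

respectively. For $\xi=u$ and a gaugino wave, the Yang-Mills equation has a conserved source proportional to $(1-e^{ia\cdot p})\,\bar u\Gamma_\mu\lambda$. Since $a\cdot p=\pm\frac12\ell q^2$, the propagator cancels in each case. Writing $\hat W=e^{ik\cdot x}(\xi\pm\ell T+O(\ell^2))$, we find

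$$
\begin{aligned}
\xi=\varepsilon:&\quad T_\lambda=-\big(\varepsilon\cdot D+\tfrac i2\not\!k\not\!\varepsilon\big)\lambda,\\
\xi=u:&\quad T_\lambda=\tfrac14\Gamma^{\mu\nu}F_{\mu\nu}u,\qquad T_\mu=c\,\bar u\Gamma_\mu\lambda .
\end{aligned} \tag{3.5}
$$

The constant $c$ is nonzero and depends on the normalization of $\lambda$. We will not need $T_\mu$ for $\xi=\varepsilon$.

## 4. A single brane in a constant field

On one brane with constant $F$ and $\lambda=0$, eq. (3.1) becomes

$$
\hat W=e^{ik\cdot x}N_\pm(F,k)\,\xi .
$$

Here $N_\pm=1+O(\ell)$ is a Lorentz covariant matrix acting on vectors or on spinors. By (3.3), the left and right connections differ by a constant, so $D_\mu$ acts on $\hat W$ as $iq_{\pm\mu}$, with $q_\pm=(1\pm\ell F)k$. If $\mathcal K_F(q)$ is the linearized operator on this brane, eq. (3.2) reads

$$
\mathcal K_F(q_\pm)\,N_\pm(F,k)\,\xi=0. \tag{4.1}
$$

Covariance under $-1\in SO(10,\mathbb C)$ makes $N_\pm$ even in $k$. It also makes $\mathcal K_F$ even in $q$ for gluons and odd for gauginos. For gluons, gauge invariance gives $\mathcal K_F(q)q=0$, which excludes a constant term. The lowest part $\mathcal K_F^{\rm low}$ is therefore quadratic or linear in $q$, and it reduces to $K$ at $\ell=0$.

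Put $N_\pm(F)=N_\pm(F,0)$. The part of (4.1) of lowest order in $k$ gives

$$
N_\pm(F)\,\ker K(k)=\ker\mathcal K_F^{\rm low}(q_\pm) \tag{4.2}
$$

for every null $k\neq0$. The inclusion from left to right is immediate. Equality holds because the kernel over $\mathbb C((\ell))$ cannot have larger dimension than the kernel at $\ell=0$.

Now $(1+\ell F)k=(1-\ell F)Rk$, where $R=R(F)$. So (4.2) shows that $N_-(F)^{-1}N_+(F)$ maps $\ker K(k)$ onto $\ker K(Rk)$. Let $R$ act on spinors through its lift near the identity. Then $R^{-1}N_-^{-1}N_+$ preserves $\ker K(k)$ for every null $k$.

Such a matrix is scalar. In the vector case, every null vector is an eigenvector of its transpose. In the spinor case, intersecting the kernels over a maximal null plane shows that every pure spinor is an eigenvector. Both sets are irreducible spanning cones, so the eigenvalue is constant. Hence

$$
N_+(F)=\chi(F)\,N_-(F)\,R(F). \tag{4.3}
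$$

There is one Lorentz invariant function $\chi$ for vectors and one for spinors. No invariant is linear in $F$, so $\chi=1+O(\ell^2)$.

Finally, let $F=F_a$ and $k=\kappa v$. Take $\xi$ to be a transverse vector or a spinor with $\not\!v u=0$. The boost in the $(v,\bar p)$ plane fixes $F_a$ and gives $k$ weight one. A term of order $j$ in $k$ then has weight $j$ in the vector case and $j+\frac12$ in the spinor case. The largest available weights are $1$ and $\frac12$, and $j$ is even. So only $j=0$ occurs, and to all orders

$$
\hat W=e^{ik\cdot x}N_\pm(F_a)\,\xi. \tag{4.4}
$$

## 5. Testing the effective action to all orders

**Ladder operators.** Let $\psi$ be a mode of mass $M$ in the gauge $v\cdot\psi=0$. Then

$$
\Psi=\begin{pmatrix}\mathcal A_1&\psi\\0&\mathcal A_2\end{pmatrix}
$$

solves the full field equations. Apply (3.2) with $k=\kappa v$ and with polarizations $\xi_\pm$ as in (4.4). We have $U=1$, $\tau\mathcal A_a=\mathcal A_a$ and $\tau\psi=e^{\pm i\ell k\cdot p}\psi$.

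The diagonal entries of $W_\pm(\Psi)$ are given by (4.4). Call the off-diagonal entry $\psi_\pm$. It is of order $\ell$, has momentum $p+k$, and is obtained from $\psi$ by a polynomial in the $D_i$ at each order. The off-diagonal entry of (3.2) is

$$
\mathcal K\psi_\pm+V_1\big(N_\pm(F_1)\xi_\pm,\psi\big)+e^{\pm i\ell k\cdot p}\,V_2\big(\psi,N_\pm(F_2)\xi_\pm\big)=0. \tag{5.1}
$$

Here $\mathcal K$ is the linearized operator whose spectrum we seek. The bilinear maps $V_1$ and $V_2$ are the exact couplings to a plane wave on the first and second brane. We do not know them explicitly, but they are the same for both signs.

Choose $\xi_+=\xi$ and $\xi_-=\chi(F_1)R_1\xi$. By (4.3), the $V_1$ terms of the two equations coincide. The $V_2$ terms coincide as well if

$$
e^{2i\ell k\cdot p}\,\chi(F_2)\,\xi=\chi(F_1)\,\Omega\,\xi. \tag{5.2}
$$

Take $\xi$ of weight $t$ in the analytic frame of section 2, so that $\Omega\xi=e^{-2i\ell\,\omega\cdot t}\xi$. Define $\delta=O(\ell)$ by $e^{-i\ell\delta}=\chi(F_1)/\chi(F_2)$. We solve (5.2) by choosing $\kappa$ so that $2k\cdot p=-2\omega\cdot t-\delta$. Subtracting the two equations (5.1) shows that

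$$
\psi'=\frac{\psi_+-\psi_-}{2\ell}\quad\text{solves}\quad\mathcal K\psi'=0,\qquad M'^2=M^2+2\omega\cdot t+\delta. \tag{5.3}
$$

The constant $\delta$ depends only on the background and on whether $\xi$ is a vector or a spinor. After restoring the gauge $v\cdot\psi'=0$, we can repeat the operation.

At $\ell=0$, the map $\psi\mapsto\psi'$ is $T$ of eq. (3.5). For $\xi=\varepsilon$ it acts on the fermionic data as $-\varepsilon\cdot D$. If $t=\pm e_\beta$ with $\beta\le m$, this is the raising or lowering operator for $n_\beta$.

For $\xi=u$, it sends a boson $\psi_i$ to the fermion with data

$$
\not\!vT_\lambda=i(v\cdot p)\,\psi_i\Gamma^iu,
$$

and it sends a fermion $\psi$ to the boson $c\,\bar u\Gamma_i\psi$. Up to nonzero constants, this is Clifford multiplication by $u\in\mathbf 8_c$ on $\mathbf 8_v\oplus\mathbf 8_s$. By triality, these eight operators form a nondegenerate Clifford algebra that acts irreducibly on the sixteen spin states. The operator of weight $t$ shifts $s$ by $t$ and leaves $n$ unchanged.

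**The zero modes.** We show next that the massless Yang-Mills gauginos stay massless. Decompose the gaugino representation as

$$
(S_+\otimes\Sigma_+)\oplus(S_-\otimes\Sigma_-),
$$

where $S_\pm$ and $\Sigma_\pm$ are the chiral spinors of $SO(1,9-2m)$ and $SO(2m)$. The labels are chosen so that the internal Dirac operator $Q_0$ has its zero mode in $\Sigma_+$.

The background preserves $SO(1,9-2m)$. A covariant polynomial in $p$ that maps $S_+$ to $S_+$ or $S_-$ is a function of $p^2$ times $1$ or $\not\!p$. Therefore, if $p^2=0$ and $\eta\in S_+$ obeys $\not\!p\,\eta=0$, then

$$
\mathcal K(\eta\otimes f)=\eta\otimes Qf,\qquad Q=Q_0+O(\ell).
$$

The operator $Q$ maps internal wave functions of chirality $\Sigma_+$ to those of chirality $\Sigma_-$. Now $Q_0Q_0^\dagger$ is diagonal in the Landau basis and strictly positive, so $Q_0$ is onto. We can thus solve $Qf=0$ order by order, starting from the zero mode of $Q_0$. Every fermionic zero mode of $H_0$ extends to an exact zero mode of $H$.

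Let $Z$ be the span of these extensions over $\mathbb C[[\ell]]$. On fermionic states, $H_0$ is invertible modulo its kernel. For any $\mu=O(\ell)$, the operator $H-\mu$ is then injective on the fermionic states modulo $Z$. Consequently, a fermionic eigenvalue of $H$ that is $O(\ell)$ is exactly zero.

**The shifts $\delta$ vanish.** Act on the zero mode extending $|0,s_0\rangle$ with the operation (5.3), first with weight $t$ and then with weight $-t$. The result is a fermionic mode with $M^2=2\delta$.

For vectors, its leading term is nonzero when $t=e_1$. For spinors, the two leading operators have a nonzero constant as their anticommutator, so one of the two orders gives a nonzero leading term. In both cases $2\delta$ is a fermionic eigenvalue of order $\ell$. Hence $\delta=0$.

**All modes.** Start again from the zero mode extending $|0,s_0\rangle$. Apply the vector operation of weight $e_\beta$ a total of $n_\beta$ times, for each $\beta\le m$. This gives a mode whose leading term is a nonzero multiple of $|n,s_0\rangle$.

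The Clifford module is irreducible and its weights are nondegenerate. So for any $s$, some product of spinor operations turns this leading term into a nonzero multiple of $|n,s\rangle$. The weights of those operations add up to $s-s_0$. By (5.3), the resulting exact mode has

$$
M^2=2\omega\cdot(n+s-s_0)=\sum_\beta2\omega_\beta\big(n_\beta+\tfrac12+s_\beta\big).
$$

The leading terms of these modes form a basis of $\mathcal H$. Every element of $\mathcal H[[\ell]]$ can therefore be expanded uniquely in the modes, order by order. So $H$ is diagonal in this basis, with eigenvalues (2.4). This proves the theorem.

## 6. Adding the gaugino terms

Our proof uses the gauginos even to find the bosonic masses, whereas the action of [11] is purely bosonic. We now show that any bosonic action of the form (2.1) that matches the gluon disk amplitudes has a suitable completion. We follow the subtraction procedure of [11].

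We use three standard properties of the disk amplitudes [14]:

- They are gauge invariant.
- They agree with super Yang-Mills theory up to $O(\ell^2)$, and exactly at three points.
- At each order in $\ell$ they are rational, with only simple massless poles, on which they factorize.

Start by adding the gaugino term of $\mathcal L_{\rm SYM}$. Suppose that all amplitudes with at most $d$ legs are correct, where $d\ge3$. Consider the difference between the disk amplitude and the field theory amplitude with $d+1$ legs, including gauginos.

Take a gaugino as the last leg, with momentum $-q$. Form $\mathcal M$ and $X$ from the other $d$ legs, using the gauge invariant module for every gluon. Substitute $\varepsilon=Bp$ and $u=\not\!p\,\vartheta$ on all legs. By factorization, the difference has no pole along any divisor. It is therefore polynomial on the normal variety $X$, and it has the form $\vartheta\cdot Y$, with $\vartheta$ belonging to the last leg and $\not\!qY=0$.

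Where all momenta are nonzero, $Y$ is a section of $\mathcal M/q^2\mathcal M$. We must check that it extends over the remaining set, which has codimension at least two.

Each $M_j$ has depth nine at every point, except that for a gluon we only know that the depth at $p_j=0$ is at least two. The latter bound holds because $M_j$ is the kernel of a map of free modules. So where $g$ gluon momenta vanish, the depth of $\mathcal M/q^2\mathcal M$ falls short of $\dim X$ by at most $7g$. This locus has codimension $9$ in $X$ for $g=1$, since $d\ge3$, and at least $9g-1$ for $g\ge2$. Both are at least $7g+2$. Serre's condition $S_2$ therefore holds, and $Y$ extends.

Lift $Y$ to $\mathcal M$. Then $\not\!qY=q^2J$, so $Y=\not\!qJ$ with the entries of $J$ in $\mathcal M$. The difference is thus a polynomial in the linearized covariant fields. Average it over the cyclic and Lorentz groups, covariantize it, and add it to the action. This corrects the amplitudes with $d+1$ legs, and changes neither those with fewer legs nor any gluon amplitude.

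By induction we obtain an action satisfying (2.1) and (2.2). The added terms are at least quadratic in $\lambda$, so they do not enter the bosonic fluctuation equations. The theorem therefore gives the spectrum of the original bosonic action.

## 7. Conclusions

Any action of the form (2.1) that matches the disk amplitudes has the string spectrum (2.4) to all orders in $\alpha'$. This includes the bosonic action of [11]. For fields in common planes, with strengths $b_{1\beta}$ and $b_{2\beta}$,

$$
M^2=\frac1{2\pi\alpha'}\sum_\beta\big(2n_\beta+1+2s_\beta\big)\Big[\arctan(2\pi\alpha'b_{1\beta})-\arctan(2\pi\alpha'b_{2\beta})\Big]. \tag{7.1}
$$

Setting $b_{1\beta}=-b_{2\beta}=if_\beta$ and $s=\pm e_\alpha$ gives the formula that was tested through order $\alpha'^3$ in [6]. The checks in [8, 10, 11] concern other low-order terms of (7.1). Eq. (7.1) also shows that every odd order of $\alpha'$, and every odd zeta value in the action, drops out of these masses.

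The proof also shows a limit of the test. It used neither supersymmetry nor the values of the amplitudes, only the field content, locality and (2.2). The spectrum therefore cannot distinguish two actions that both obey the monodromy relations. This is in line with the finding of [6] that the test leaves the overall coefficient of the $\alpha'^3$ term free.

Our statements concern formal power series in $\alpha'$. They say nothing about convergence of the action or about the heavy string levels. We have also not treated electric fields, or backgrounds in which $F_1-F_2$ is degenerate along magnetized directions. The identity (3.2) holds on every solution of the field equations, so it is available in those cases too.

## References

[1] E.S. Fradkin and A.A. Tseytlin, Phys. Lett. B163 (1985) 123.

[2] A. Abouelsaood, C. Callan, C. Nappi and S. Yost, Nucl. Phys. B280 (1987) 599; M. Berkooz, M.R. Douglas and R.G. Leigh, hep-th/9606139.

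[3] A.A. Tseytlin, hep-th/9701125.

[4] A. Hashimoto and W. Taylor, hep-th/9703217.

[5] F. Denef, A. Sevrin and J. Troost, hep-th/0002180; A. Sevrin, J. Troost and W. Troost, hep-th/0101192.

[6] P. Koerber and A. Sevrin, *Testing the α′³ term in the non-abelian open superstring effective action*, hep-th/0109030.

[7] P. Koerber and A. Sevrin, hep-th/0108169.

[8] M. de Roo, M.G.C. Eenink, P. Koerber and A. Sevrin, hep-th/0207015.

[9] P. Koerber and A. Sevrin, hep-th/0208044.

[10] A. Sevrin and A. Wijns, hep-th/0306260.

[11] V. Jejjala, *The non-Abelian D-brane effective action from the Drinfeld associator*, arXiv:2612.39767.

[12] M. Bianchi and E. Trevigne, hep-th/0502147.

[13] E. Plahte, Nuovo Cim. A66 (1970) 713; N.E.J. Bjerrum-Bohr, P.H. Damgaard and P. Vanhove, arXiv:0907.1425; S. Stieberger, arXiv:0907.2211.

[14] C.R. Mafra and O. Schlotterer, arXiv:2210.14241; see section 7.3 for the monodromy relations.

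[15] E. Del Giudice, P. Di Vecchia and S. Fubini, Ann. Phys. 70 (1972) 378; A. Kokado, G. Konisi and T. Saito, arXiv:0710.3126.

[16] R.W. Brown and S.G. Naculich, arXiv:1608.04387; C. Cheung and J. Mangan, arXiv:2108.02276.

[17] T. Kato, *Perturbation Theory for Linear Operators*, Springer, chapter II, section 6.

[18] W. Bruns and J. Herzog, *Cohen-Macaulay Rings*, Cambridge University Press, chapters 1 and 2.

[19] F.A. Berends and W.T. Giele, Nucl. Phys. B306 (1988) 759; A.A. Rosly and K.G. Selivanov, hep-th/9611101; L.M. Garozzo, L. Queimada and O. Schlotterer, arXiv:1809.08103.
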